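# Exact solution of the threshold induced phase transition in the mean field kinetic exchange model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean field kinetic exchange model in which only particles with energy below a threshold $\theta$ can start a collision. Its phase transition was known from simulations. We obtain the critical threshold as an explicit integral, $\theta_c\approx0.6076$, and the active steady state in closed form for every $\theta>\theta_c$. For the $N$-particle system itself, we prove that the steady activity is of order $1/N$ below $\theta_c$ and of order $1-\theta_c/\theta$ above it, and that it converges to the exact solution near $\theta_c$. The order parameter exponent is $\beta=1$, the relaxation exponent in the active phase is $z=1$, and a critical decay exponent $\delta<1$ is excluded.

## I. INTRODUCTION

Kinetic exchange models treat a market as an ideal gas. Two particles (agents) pool their energy (money) and divide it at random,

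$$x_i'=U(x_i+x_j),\qquad x_j'=(1-U)(x_i+x_j),\tag{1}$$

with $U$ uniform on $[0,1]$. When all pairs may collide, the energies relax to the Gibbs distribution [1,2]. Pianegonda et al. [3] found that a poverty line emerges when the poorest agent starts every trade. Ghosh, Basu, Chakraborti and Chakrabarti [4] imposed such a line, allowing only particles with $x_i<\theta$ to start a collision. The fraction $O$ of these particles is the order parameter.

The mean field simulations of Ref. [4], at unit mean energy, gave $\theta_c=0.607\pm0.001$. They were fitted by $O\sim(\theta-\theta_c)^\beta$, a relaxation time $\tau\sim|\theta-\theta_c|^{-z}$ and a critical decay $O\sim t^{-\delta}$, with $\beta=0.97$, $z=0.83$ and $\delta=0.93$. Whether these exponents really differ from the Manna values, all equal to 1, was left open.

Later work on the model has also been numerical. Chakraborty, Mukherjee and Manna [5] measured a poverty line $0.6076(2)$ in the extremal version on the complete graph. Basu, Basu and Mohanty [6] argued that the chain belongs to the directed percolation class. Mean field solutions exist for discrete relatives [7–10], but we know of none for this model, where the activity is coupled to a whole distribution of energies.

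Here we ask where the mean field transition lies, and whether the particle system selects the solution of the Boltzmann equation. We borrow the stop-loss transform from the theory of stochastic orders [11] and the fluid limit method from queueing theory [12]. The critical state has branching ratio one, as in the mean field Bak–Sneppen model [13].

## II. MODEL AND RESULTS

### A. The model

There are $N$ particles with mean energy 1. Each *active* particle ($x_i<\theta$) starts collisions (1) at unit rate, with a uniformly chosen partner. As in Ref. [4], a frozen configuration is perturbed at once: a random particle drops below the threshold and gives the difference to another random particle. Ref. [4] does not specify the new energy, and we take it uniform on $[0,\theta)$. A steady state is any invariant law of this process.

From now on energies are measured in units of $\theta$, so the threshold is 1 and the mean energy is $E=1/\theta$. Let $\mu$ be the energy distribution, $a$ the normalized distribution of active energies, and $u$ the uniform law on $[0,1]$. Brackets average over independent variables $A,A'\sim a$, $X,X'\sim\mu$ and $U,U'\sim u$. We write

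$$S=A+X,\quad \bar a=\langle A\rangle,\quad \eta=\tfrac12-\bar a,\quad M_k=\langle X^k\rangle,\quad \Pi(y)=\langle(X-y)_+\rangle .$$

Let $Q(a,\mu)$ be the law of $US$. The Boltzmann equation of the unperturbed model is

$$\partial_s\mu=2Q(a,\mu)-a-\mu,\qquad ds=O\,dt,\tag{2}$$

where $s$ counts collisions per particle. In the time $t$ it is quadratic in $\mu$ and well posed in total variation. It implies

$$\partial_sO=m-1-O,\qquad m=2\langle\min(1,1/S)\rangle .\tag{3}$$

A solution *freezes* if $s(t)$ stays bounded. It is *regular* if $a$ has a concave distribution function, as it does for uniform or Gibbs initial data. Regularity is preserved, because $Q$ is a mixture of uniform laws on intervals $[0,S]$. The letters $c$ and $C$ denote positive constants.

### B. Results: Main statements

**Theorem 1.** For $\lambda\ge0$, let $a$ have density proportional to $e^{-\lambda x}$ on $[0,1]$, with Laplace transform $\hat a$. With $\gamma_E$ Euler's constant, define

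$$H(v)=\exp\Big(2\int_0^v\frac{1-\hat a(w)}{w}\,dw\Big),\qquad K=\frac{\lambda\,e^{2\gamma_E+2\langle\ln A\rangle}}{1+e^{-\lambda}},$$

$$E(\lambda)=2\bar a-K+\int_0^\infty\frac{1-H(v)\,(v\hat a)'}{v^2}\,dv .\tag{4}$$

Then $E(\lambda)$ decreases strictly from $E_c=E(0)$ to 0. Put $\theta_c=1/E_c$, that is,

$$\frac1{\theta_c}=1+\int_0^\infty\frac{1-W(v)}{v^2}\,dv,\qquad W(v)=\exp\Big(-v+2\int_0^v\frac{w-1+e^{-w}}{w^2}\,dw\Big).\tag{5}$$

Equation (2) has no stationary solution with $O>0$ if $\theta\le\theta_c$, and exactly one if $\theta>\theta_c$. It is given by

$$\theta=\frac1{E(\lambda)},\qquad O=\tanh\frac\lambda2,\qquad \hat\mu(v)=\frac{v}{H(v)}\Big[K+\int_v^\infty\frac{H(w)(w\hat a)'}{w^2}\,dw\Big].\tag{6}$$

As $\theta\downarrow\theta_c$, the ratio $O/(\theta-\theta_c)$ tends to $E_c^2/(2|E'(0)|)\in(0,\infty)$. Thus $\beta=1$.

We mark this solution by a star and put $\varepsilon=1-\theta_c/\theta$. Let $\|f\|=\sup_{y\ge1}y|f(y)|$, and let $|\cdot|$ denote total variation for measures. The distance to the steady state is

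$$\varrho=\|\Pi-\Pi^*\|+|a-a^*|+|O-O^*| .$$

**Theorem 2.** There is a $\theta_1>\theta_c$ such that the following holds for every regular solution of (2) with $O(0)>0$ and finite initial second moment $M_2$.

(a) If $\theta<\theta_c$, it freezes, with $s\le20\ln(M_2/4|\varepsilon|)$.

(b) If $\theta=\theta_c$, then $\int_0^tO\,dt'\le20\ln(1+M_2t/40)$.

(c) If $\theta_c<\theta<\theta_1$, it either freezes or has $\varrho\to0$. If $\varrho(0)\le c\varepsilon$, it does not freeze, and
$$\varrho(t)\le C\varrho(0)e^{-c\varepsilon t},\qquad |dO/dt|\le C\varepsilon\varrho(0),$$
with $c$ and $C$ independent of $\theta$.

Part (b) excludes $\delta<1$. By (c), a displacement of $O$ comparable to $\varrho(0)$ is halved in a time between $c/\varepsilon$ and $C/\varepsilon$. Thus $z=1$ in the active phase.

**Theorem 3.** Take any steady states of the perturbed $N$-particle system, and let $N\to\infty$ at fixed $\theta$.

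(a) If $\theta<\theta_c$, the mean of $O$ lies between $1/N$ and $C_\theta/N$.

(b) For every $\theta\ge\theta_c$, we have $\varepsilon/30-o(1)\le O\le2\varepsilon+o(1)$ with probability tending to one.

(c) If $\theta_c<\theta<\theta_1$, the empirical energy distribution and $O$ converge in probability to the solution (6).

The integral in (5) equals $\int_0^\infty f\,dv$ with $f=-W'/v$. By hand, the unit-step trapezoidal sum is $0.652895$ and the Euler–Maclaurin end correction is $-0.007119$. This gives $\theta_c\approx0.60762$, in agreement with Refs. [4,5]. The proofs do not use this value.

### C. Results: Steady state

We prove Theorem 1.

*Below the threshold.* Let $\mu$ be stationary with $O>0$. On $[0,1)$ we have $(1+O)a=2Q(a,\mu)$. An atom $a_0>0$ at the origin would satisfy $(1+O)a_0=2Oa_0^2$, which forces $E=0$. So $a$ has a nonincreasing density.

This density is bounded. Let $F$ be the distribution function of $a$, and put $P(x)=\int_x^\infty F(v)^2v^{-2}dv$. Since $\Pr(S\le v)\le F(v)^2$, we have $F\le2xP$. Hence $-xP'\le2FP=o(P)$ as $x\to0$. It follows in turn that $P\le Cx^{-1/4}$, that $F\le Cx^{3/4}$, that $P$ is bounded, and that $F\le Cx$.

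A collision with $S<1$ involves two active particles, so the equation closes:

$$a(x)=a(0)-\kappa\int_0^x\frac{(a*a)(v)}{v}\,dv,\qquad\kappa=\frac{2O}{1+O}.\tag{7}$$

By Gronwall's lemma, its only bounded solution is $a(0)e^{-\lambda x}$ with $\lambda=\kappa a(0)$. Normalization gives $\kappa=1-e^{-\lambda}$, that is, $O=\tanh(\lambda/2)$.

*Above the threshold.* Fix $\lambda>0$, with $a$ and $O$ as just found. Let $\mathcal Kq$ be the restriction of $2Q(a,q)$ to $[1,\infty)$, and put $q_0=O\,\mathcal Ka$ and $\phi(x)=x-\frac12$. The products of a collision that land above the threshold carry a mean total $\phi$ equal to $(S-1)_+$. Hence, for $q$ on $[1,\infty)$,

$$\int\phi\,d\mathcal Kq=\int\phi\,dq-\eta\int dq,\qquad\int\phi\,dq_0=(1-O)\eta .$$

The second identity uses $\eta=\frac12\coth\frac\lambda2-\frac1\lambda$ and $\langle(A+A'-1)_+\rangle=2\eta/(e^\lambda-1)$.

By telescoping, $q=\sum_{n\ge0}\mathcal K^nq_0$ has mass at most $1-O$. The bound $\int x^2d\mathcal Kq\le\int(\frac34x^2+C)\,dq$, applied term by term, shows that its second moment is finite. So the remainder in the telescoping sum vanishes, and the mass is exactly $1-O$.

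The law $\mu=Oa+q$ is stationary above the threshold by construction. Below it, $2Q(a,\mu)-a-\mu$ has constant density by (7) and total mass zero, so it vanishes.

The second moment of the stationary equation is

$$M_2=4E\bar a-\langle A^2\rangle .\tag{8}$$

Therefore $E\le4\bar a\le2$, and $E\to0$ as $\lambda\to\infty$. As $\lambda\to0$, a subsequence converges to a law $\mu_c$ on $[1,\infty)$ with $\mu_c+u=2Q(u,\mu_c)$ and $M_2<\infty$.

*Closed form.* The Laplace transform of the stationary equation is $(v\hat\mu)'+(v\hat a)'=2\hat a\hat\mu$. Its integrating factor is $H/v^2$. As $v\to\infty$,

$$v\hat\mu\to Oa(0)=\frac{\lambda}{1+e^{-\lambda}},\qquad \frac{H}{v^2}\to e^{2\gamma_E+2\langle\ln A\rangle}.$$

This gives (6), and uniqueness for each $\lambda\ge0$. Near $v=0$ we have $H=1+2\bar av+\dots$, and $H(v\hat a)'-1$ is of order $v^2$. Expanding (6) gives (4). At $\lambda=0$ we have $(v\hat a)'=e^{-v}$, which gives (5).

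At infinity, $H$ is of order $v^2$ and $(v\hat a)'$ is at most of order $v^{-2}$, uniformly for small complex $\lambda$. So $E(\lambda)$ is analytic at 0. It is continuous for $\lambda>0$ by the same estimates.

*Monotonicity.* We have $2\langle(US-y)_+\rangle=\langle(S-y/\sqrt U)_+\rangle$, since both sides equal $\langle(S-y)_+^2/S\rangle$. So (2) implies

$$\partial_s\Pi=T_a\Pi-\Pi\quad(y\ge1),\qquad T_af(y)=\big\langle f(y/\sqrt U-A)\big\rangle .\tag{9}$$

On $[0,1]$ we have $\Pi(x)=E-x+O\langle(x-A)_+\rangle$.

We use a maximum principle. If a continuous $f$ vanishes at infinity and has a positive global maximum at some $y\ge1$, then $T_af(y)<f(y)$.

Let $\lambda<\lambda'$ and $f=\Pi_{\lambda'}-\Pi_\lambda$. The active energies are stochastically smaller for $\lambda'$, and $\Pi$ is decreasing. So $f\le T_af$ on $[1,\infty)$, where $a$ belongs to $\lambda$. On $[0,1]$, $f$ is strictly increasing, because $\mu[0,x]=(1-e^{-\lambda x})/(1+e^{-\lambda})$ increases with $\lambda$. The maximum principle forces $f(0)=E(\lambda')-E(\lambda)<0$.

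*Slope at the transition.* For any regular solution define

$$\Delta=\Pi-\frac{E}{E_c}\Pi_c,\qquad d=O(1-\bar a)\ge\frac O2 ,\tag{10}$$

where $\Pi_c$ belongs to $\mu_c$. On $[0,1]$ the function $\Delta$ is convex, with $\Delta(0)=0$ and $\Delta(1)=d-\varepsilon$. Regularity gives $T_a\Pi\le T_u\Pi$.

In a steady state, therefore, $\Delta\le T_u\Delta$ on $[1,\infty)$, and the maximum principle gives $d\le\varepsilon$. Letting $\lambda\to0$ yields $E'(0)\le-E_c/4<0$. This completes the proof. ∎

### D. Results: Relaxation

For $f$ defined on $[1,\infty)$, let $L_0f$, $L_2f$ and $Lf$ denote $T_u$ applied to the extension of $f$ to $[0,1)$ by $0$, $x^2f(1)$ and $xf(1)$ respectively. As positive operators, $L_0\le L_2\le L$.

**Lemma 1.** We have $\|L\|\le0.95$. Moreover, with $\psi(y)=\mu_c(y,\infty)$ and $b(y)=\langle U'\psi(y/\sqrt U-U')\rangle$,

$$[(1-L)^{-1}b](1)=1.\tag{11}$$

*Proof.* The extension of $1/y$ is $\min(x,1/x)$. Let $\omega(w)$ be its integral over $[w-1,w]$. For $w\ge2$ we have $w\omega\le2\ln2$. For $w=2-v\in[1,2]$ we have $\omega\le\ln2+v(1-v)/2$, so

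$$w\omega\le2\ln2+v(1-\ln2)-v^2<1.41 .$$

Since $\langle\sqrt U\rangle=2/3$, we get $L(1/y)\le0.94/y$.

Differentiating $\Pi_c=T_u\Pi_c$ gives $\psi(y)=\langle U^{-1/2}\psi(y/\sqrt U-U')\rangle$. Multiply by $y$, and note that $x\psi(x)=x$ on $[0,1]$. The result is $(1-L)(y\psi)=b$, and $\psi(1)=1$. ∎

*Proof of Theorem 2(a,b).* Convexity gives $\Delta(x)\le x\Delta(1)$ on $[0,1]$, so $\partial_s\Delta\le(L-1)\Delta$. Initially $\Delta\le\Pi\le M_2/(4y)$. By Lemma 1,

$$\frac O2\le d\le\varepsilon+\frac{M_2}{4}\,e^{-s/20}.\tag{12}$$

For $\varepsilon<0$ this bounds $s$. For $\varepsilon=0$, integrating $ds/dt=O$ gives (b). ∎

For part (c) we need two identities. The active distribution obeys

$$\partial_ta=m(u-a)+O\,J(a),\qquad J(a)=2\big\langle(u_{A+A'}-u)\,1_{A+A'<1}\big\rangle,\tag{13}$$

where $u_S$ is uniform on $[0,S]$. The density of $J(u)$ is $1-2x$. Also, expanding $(S-1)_+^2/S$ gives

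$$T_a\Pi(1)=E+\bar a-2+\frac m2+\langle(1-S)_+\rangle .\tag{14}$$

**Lemma 2.** There are constants $\kappa_0,\gamma,C>0$ with the following property. Suppose that a solution and the steady state both satisfy
$$|E-E_c|+O+|a-u|+\|\Pi-\Pi_c\|\le\kappa_0$$
for $0\le s\le s_1$. Then $\varrho(s)\le C\varrho(0)e^{-\gamma s}$ on this interval.

*Proof.* Put $\chi=O-O^*$, $\alpha=a-a^*$ and $\Gamma=\Pi-\Pi^*$. Write $\approx$ for equality up to $C\kappa_0\varrho$ in the relevant norm.

On $[0,1]$ we have $\Gamma(x)\approx\chi x^2/2$. By (14), $|m-1|\le C\kappa_0$ and $|m-m^*|\le C\varrho$. Subtracting the stationary versions of (13) and (9) gives

$$\partial_t\alpha\approx-\alpha+\chi J(u),\qquad\partial_s\Gamma\approx(L_2-1)\Gamma+T_\alpha\Pi_c,\qquad\chi\approx2\Gamma(1).$$

Integration by parts gives

$$-T_{J(u)}\Pi_c(y)=\int_0^1x(1-x)\big\langle\psi(y/\sqrt U-x)\big\rangle\,dx\le\frac{b(y)}3 .$$

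The inequality is Chebyshev's, for the weight $2x\,dx$. Indeed, $1-x$ is decreasing with mean $1/3$, and the bracket is increasing in $x$.

Let $[f]=\sup_{s\le s_1}e^{\gamma s}|f(s)|$ and $\mathcal E=\varrho(0)+\kappa_0[\varrho]$. Since $ds\le dt$, the first equation gives $\alpha=\tilde\chi J(u)+\alpha_1$, where $[\tilde\chi]\le[\chi]/(1-\gamma)$ and $[\alpha_1]\le C\mathcal E$. The other two equations and (11) then give

$$[\chi]\le\frac{2[\chi]}{3(1-\gamma)}\,\big((1-\gamma-L)^{-1}b\big)(1)+C\mathcal E\le\Big(\frac23+C\gamma\Big)[\chi]+C\mathcal E .$$

For small $\gamma$ we obtain $[\chi]\le C\mathcal E$, and the same equations then give $[\varrho]\le C\mathcal E$. For small $\kappa_0$ this proves the lemma. ∎

*Proof of Theorem 2(c).* If the solution does not freeze, (12) gives $O\le3\varepsilon$ eventually. Since $m\ge2/(1+E)$, Eq. (13) then gives $|a-u|\le C\varepsilon$ eventually.

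From then on, $\partial_s(\Pi-\Pi_c)$ differs from $(L_0-1)(\Pi-\Pi_c)$ by at most $C\varepsilon$ in norm. So eventually $\|\Pi-\Pi_c\|\le C\varepsilon$. The steady state obeys the same bounds. For small $\varepsilon$, Lemma 2 applies and $\varrho\to0$.

If $\varrho(0)\le c\varepsilon$, Lemma 2 and continuity keep $O$ between $O^*/2$ and $2O^*$ for all time. By Theorem 1, $O^*$ is of order $\varepsilon$, which gives the decay rate in $t$. Finally, $dO/dt=O(m-m^*-\chi)$ gives the bound on $dO/dt$. ∎

## III. FINITE SIZE EFFECT

Theorem 2 allows freezing above $\theta_c$. A finite system might therefore cycle forever between freezing, perturbation and bursts of activity. We now exclude this and prove Theorem 3.

### A. The limit of large $N$

Consider the Markov chain whose step is one collision, followed by a perturbation if needed. Place step $k$ at time $s=k/N$. We regard $[0,1]$ and $[1,\infty)$ as disjoint spaces of active and passive energies, so that $O$ and the collision term are weakly continuous.

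A *path* is a triple $(\mu,a,r)$ of functions of $s$, with mean energy $E$, that satisfies weakly

$$\partial_s\mu=2Q(a,\mu)-a-\mu+r\,[\,u+\mathrm{law}(X+X'-U)-2\mu\,].\tag{15}$$

Here $0\le r\le1$, $rO=0$, and the active part of $\mu$ is $Oa$. The function $r$ counts perturbations per collision. A path is *eternal* if it is defined for all real $s$ and $M_2$ is bounded. We compare paths through the weak distance of $\mu$ and through $\int r\,ds$, uniformly in $s$.

**Lemma 3.** Fix $\theta$, a time span and an accuracy. In any stationary state of the chain, the trajectory over that span follows an eternal path to that accuracy with probability at least $1-CN^{-2}$.

*Proof.* We first control the moments. For $k\ge2$, a collision with partner $j$ changes $NM_k$ on average by at most $\frac23(x_j+1)^k-x_j^k$. A perturbation changes it on average by at most $C(1+M_{k-1})$, because $M_lM_{k-l}\le EM_{k-1}$ for $1\le l<k$. So the drift of $NM_k$ is at most $C_k-M_k/8$, and $\mathbb EM_k\le8C_k$.

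The $l$-th conditional absolute moment of the increment of $NM_2$ is at most $C(1+M_{2l})$. Put $V=(M_2-8C_2)_+$. Stationarity and a Taylor expansion of $V^4$ give

$$\mathbb EV^4\le\frac CN\,\mathbb E[V^2(1+M_4)]+\frac C{N^3}.$$

By Cauchy–Schwarz, $\mathbb EV^4\le CN^{-2}$. Hence $M_2\le8C_2+1$ with probability at least $1-CN^{-2}$.

Start from such a configuration and fix a time horizon. The integral of a bounded test function against $\mu$ is the sum of its drift and a martingale with increments at most $C/N$. By Azuma's inequality, any fixed finite set of these martingales stays below a fixed tolerance, except with probability $Ce^{-cN}$.

Now take a countable convergence-determining family of test functions. Consider any sequence of trajectories with $N\to\infty$ along which all their martingales tend to zero. The measures $\mu$ are tight and asymptotically Lipschitz in $s$. Along a subsequence, $\mu$ converges uniformly, while $a\,ds$ and $r\,ds$ converge weakly. The drift is linear in $a$ and $r$, so the limit satisfies (15) and its constraints.

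Truncating the test functions $x$ and $x^2$ shows that the limit has mean $E$ and satisfies $\partial_sM_2\le C-M_2/3$. Arguing by contradiction, finitely many small martingales therefore suffice to keep the trajectory close to a path for large $N$.

The same compactness applies to paths. Paths with a common bound on $M_2$, whose starting times tend to $-\infty$, have eternal limit points. Choosing the horizon long enough proves the lemma. ∎

*Eternal paths are regular.* At almost every time with $O=0$, the active part of $\mu$ has zero derivative. Equation (15) then reads $a=(m+r)u$, so $a=u$.

On an interval where $O>0$, the active part decays at rate $1+1/O$ and is fed by a source with concave distribution function. It vanishes at the left end of the interval, unless that end is $-\infty$. So $a$ is regular at almost every time.

The perturbation adds to (9) the term $r\Pi_R$, where

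$$\Pi_R(y)=\langle(X+X'-U-y)_+\rangle-2\Pi(y).$$

When $O=0$ we have $X,X'\ge1$, so $0\le\Pi_R\le C/y$. As in Sec. II D,

$$\partial_s\Delta\le(L-1)\Delta+r\Pi_R .\tag{16}$$

### B. The perturbation switches itself off

**Lemma 4.** If $\theta\ge\theta_c$, every eternal path has $r=0$ almost everywhere and $\varepsilon/30\le O\le2\varepsilon$.

*Proof.* We show that perturbations can sustain themselves only through a feedback loop whose gain is less than one.

*Step 1: Constants.* Under $\mu_c$, the condition $m=1$ reads $\langle\ln(1+1/X)\rangle=1/2$, and (8) gives $\langle(X-1)^2\rangle=2/3$. With $\xi=x-1\ge0$,

$$\ln(1+1/x)\le0.6932-0.408\,\xi+0.122\,\xi^2 .$$

To see this, interpolate the left side at $\xi=0,1,1$. Its third derivative is negative, so the interpolating quadratic lies above it, and we have rounded the coefficients upward. Averaging gives $E_c<1.68$.

Let $Y_0=1$ and $Y_n=Y_{n-1}/\sqrt{U_n}-U_n'$, with independent uniform variables. Let $\nu$ be the first $n$ with $Y_n<1$, and let $\langle\cdot\rangle_\nu$ denote expectation restricted to $\nu<\infty$. Put

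$$\Omega=1-\langle Y_\nu\rangle_\nu,\qquad c_n=(L_0^nb)(1).$$

Summing over returns to the point 1 gives $[(1-L)^{-1}f](1)=\Omega^{-1}[(1-L_0)^{-1}f](1)$. Together with (11) and the identity $\Pi_c(1)=\langle E_c-Y_\nu\rangle_\nu$, this yields

$$\sum_{n\ge0}c_n=\Omega,\qquad\langle E-Y_\nu\rangle_\nu=E-1+\Omega\varepsilon .\tag{17}$$

The density of $Y_1$ on $[0,1]$ is $1-(1+x)^{-2}$, so $\langle Y_1;Y_1<1\rangle=1-\ln2$. Under $\mu_c$, integration over $U'$ and the condition $m=1$ give

$$c_0=\big\langle U'[1-(U'+X)^{-2}]\big\rangle=\langle(1+X)^{-1}\rangle .$$

With Jensen's inequality, we obtain

$$\Omega\le\ln2,\qquad c_0\ge\frac1{1+E_c}>0.373 .\tag{18}$$

Below, $\{f\}=\int_{-\infty}^{s_*}e^{\gamma s}f(s)\,ds$, with $s_*$ arbitrary and $\gamma>0$ small. These integrals are finite for bounded $f$.

*Step 2: Excess activity is bounded by the perturbations.* If $\Delta(1)>0$, then $O>0$ and $r=0$. So (16) gives

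$$\partial_s\Delta_+\le(L-1)\Delta_++r\Pi_R1_{y>1}.$$

Let $G$ be the density of $\sum_{n\ge1}L_0^n(1,dy)$. It is the minimal nonnegative solution of $G=g+L_0^\dagger G$, where

$$g(y)=\frac1{y^2}-\frac1{(y+1)^2},\qquad L_0^\dagger G(y)=\int_y^{y+1}\frac{2\,dw}{w^3}\int_1^wv^2G(v)\,dv .$$

Direct integration gives

$$(1-L_0^\dagger)\frac1y=\frac1y-\ln\Big(1+\frac1y\Big)+\frac g2\ge\frac56\,g .$$

Here we used $v-\ln(1+v)\ge v^2/(2+2v)\ge v^3(2+v)/[3(1+v)^2]$ for $v=1/y\le1$. Hence $G\le6/(5y)$.

With $h(x)=x\ln x-x+1$,

$$\int_1^\infty\Pi_R\,\frac{dy}{y}=\langle h(X+X'-U)-h(X)-h(X')\rangle\le\langle h(2E-U)\rangle-2h(E).$$

The inequality is Jensen's, since the expression is concave in $X\ge1$ and in $X'\ge1$ separately. The right side increases with $E\ge1$, and at $E=1.68$ it is $1.160-0.383<0.78$. So $\int G\,\Pi_R\,dy\le0.94$. Duhamel's formula and Lemma 1 now give

$$\{(d-\varepsilon)_+\}\le\Big(\frac{0.94}{\Omega}+C\gamma\Big)\{r\}.\tag{19}$$

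*Step 3: Excess tilt of $a$ is bounded by the excess activity.* Equation (15) gives

$$\partial_s(O\eta)=\langle(1-S)_+\rangle-(1+O)\eta .$$

Since $(1-A-A')_+\le(1-A)(1-A')$ and $0\le\eta\le\frac12$,

$$\langle(1-S)_+\rangle\le O(\tfrac12+\eta)^2\le O\eta+\frac d2 .$$

Next, apply Jensen's inequality separately to active and passive partners. For active ones, regularity gives $\langle\max(1,A+A')\rangle\le7/6$. Thus

$$m-O\ge\frac57\,O+\frac{2(1-O)^2}{E+\frac12}\ge\frac12 .$$

Combining these bounds with $\partial_sO=m-1-O+r$ gives

$$\partial_s[O(\eta-\varepsilon)]\le-(\eta-\varepsilon)+\tfrac12(d-\varepsilon).$$

Take positive parts, recalling that $\eta=0$ almost everywhere on $O=0$, and integrate against $e^{\gamma s}$:

$$(1-\gamma)\{(\eta-\varepsilon)_+\}\le\tfrac12\{(d-\varepsilon)_+\}.\tag{20}$$

*Step 4: The perturbations are bounded by the excess tilt.* Put $I(s)=T_u\Pi(1,s)-E+1$. Replacing $a$ by $u$ can only lower $m$, and $\langle(1-S)_+\rangle\le O$. So (14) implies

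$$\partial_sO\ge2I-3O+r .\tag{21}$$

In particular, $r\le(-2I)_+$ almost everywhere.

We now bound $I$ from below. By Khinchin's representation of a nonincreasing density, $A$ is $U'$ times an independent factor in $[0,1]$ with mean $1-2\eta$. Since $\Pi$ is convex and $r\Pi_R\ge0$, Eq. (9) gives, for $y\ge1$,

$$\Pi(y,s)\ge\int_{-\infty}^se^{-(s-s')}\Big\langle\Pi\big(y/\sqrt U-[1-2\eta(s')]U',\,s'\big)\Big\rangle\,ds' .$$

Let $s>s_1>s_2>\dots$ be a unit-rate Poisson process running backward from $s$, independent of $Y$. Define

$$\tilde Y_1=Y_1,\qquad\tilde Y_{n+1}=\tilde Y_n/\sqrt{U_{n+1}}-[1-2\eta(s_n)]U_{n+1}' .$$

Then $\tilde Y_n\ge Y_n\ge1$ for $n<\nu$, so the inequality for $\Pi$ can be iterated up to step $\nu$. Using $\Pi\ge0$ and $\Pi(x)\ge E-x$, we find $T_u\Pi(1,s)\ge\langle E-\tilde Y_\nu\rangle_\nu$. Moreover,

$$\tilde Y_\nu-Y_\nu=2\sum_{n=1}^{\nu-1}\eta(s_n)\,U_{n+1}'\prod_{k=n+2}^{\nu}U_k^{-1/2}.$$

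Iterate the equation for $\psi$ in the proof of Lemma 1. It shows that, given the first $n+1$ steps, the product has expectation at most $\psi(Y_{n+1})$ on $\nu<\infty$. Since $\langle U'_{n+1}\psi(Y_{n+1});\nu>n\rangle=c_n$, Eq. (17) gives

$$I\ge\Omega\varepsilon-2\sum_{n\ge1}c_n\langle\eta(s_n)\rangle\ge(2c_0-\Omega)\varepsilon-2\sum_{n\ge1}c_n\big\langle(\eta(s_n)-\varepsilon)_+\big\rangle .\tag{22}$$

By (18), $2c_0-\Omega>1/20$. The $c_n$ decay geometrically by Lemma 1, and $\langle e^{\gamma(s-s_n)}\rangle=(1-\gamma)^{-n}$. Therefore

$$\{r\}\le[4(\Omega-c_0)+C\gamma]\,\{(\eta-\varepsilon)_+\}.\tag{23}$$

*Step 5: Closing the loop.* As $\gamma\to0$, the product of the factors in (19), (20) and (23) tends to

$$1.88\,(1-c_0/\Omega)<0.87 .$$

So for small $\gamma$ all three integrals vanish. Hence $r=0$, $\eta\le\varepsilon$ and $O\le2d\le2\varepsilon$. Now (22) gives $I\ge\varepsilon/20$ at all times, and (21), integrated from $-\infty$, gives $O\ge\varepsilon/30$. ∎

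### C. Steady state of $N$ particles

*Proof of Theorem 3.* The mean waiting time between collisions is $1/(NO)$. A steady state in the time $t$ is therefore a stationary law of the chain reweighted by $1/O$, which lies in $[1,N]$. The exceptional event of Lemma 3 then has probability at most $C/N$.

Part (b) follows from Lemmas 3 and 4.

For (c), Lemma 4 shows that an eternal path is a regular solution of (2) that never freezes. Run the estimates in the proof of Theorem 2(c) from the remote past. They show that the hypothesis of Lemma 2 holds at all times. Since $\varrho$ is bounded, Lemma 2 forces $\varrho=0$.

For (a), Eq. (16) shows that every eternal path satisfies

$$0\le d(0)\le\varepsilon+C\int_{-\infty}^0e^{s/20}\,r\,ds,\qquad\varepsilon<0 .$$

So $\int r\,ds\ge c$ over some fixed time span. By Lemma 3, a fraction of the steps that is bounded away from zero ends with a perturbation, and after such a step $O=1/N$. Thus $\mathbb E[1/O]\ge cN$ for the chain. The time average of $O$ is $1/\mathbb E[1/O]$, which is at most $C_\theta/N$. It is at least $1/N$ because some particle is always active. ∎

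## IV. SUMMARY & DISCUSSION

The table compares the mean field results with the earlier estimates.

| Quantity | Simulation | This work |
|---|---|---|
| $\theta_c$ | $0.607(1)$ [4]; $0.6076(2)$ [5] | Eq. (5), $\approx0.60762$ |
| Active steady state | histograms [4] | Eq. (6) |
| $\beta$ | $0.97(1)$ [4] | $1$ |
| $z$ | $0.83(1)$ [4] | $1$ for $\theta>\theta_c$ |
| $\delta$ | $0.93(1)$ [4] | $\delta\ge1$ |
| $O$ below $\theta_c$ | $\sim1/N$ [4] | order $1/N$, proved |

The exact solution also refines two observations of Ref. [4].

First, the tail of the distribution is lighter than any Gibbs tail. For every $\sigma>0$ we have $T_ae^{-\sigma y}\le[2e^\sigma/(\sigma y)]\,e^{-\sigma y}$. The maximum principle, applied to $\Pi^*-C_\sigma e^{-\sigma y}$, then gives $\Pi^*\le C_\sigma e^{-\sigma y}$.

Second, without the perturbation the outcome depends on the initial state. Strict Jensen's inequality in the condition $m=1$ gives $\theta_c<\sqrt e-1\approx0.649$. Take any $\theta<\sqrt e-1$, and start with a small, uniformly distributed active fraction and equal passive energies. Then $m$ is close to $2\ln(1+\theta)<1$. By (3) and (13), $O$ decays exponentially in $t$ before $m$ changes appreciably. So freezing and lasting activity coexist for $\theta_c<\theta<\sqrt e-1$, and no single value of $\delta$ describes all initial states. Such memory effects are known in sandpiles [14]. Theorem 3 shows that the perturbation removes this one.

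Several questions remain open. Convergence to (6) is proved only for $\theta<\theta_1$, and we have not computed $\theta_1$. For larger $\theta$ we have the unique active stationary solution and the two-sided bounds of Theorem 3(b). We have not proved $\delta=1$ for any particular initial state, nor determined $z$ below $\theta_c$. The lattice versions are not treated.

In summary, the mean field particle system has a continuous transition exactly at the threshold (5). Its order parameter exponent and its relaxation exponent in the active phase take the Manna values.
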